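\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ID}{{\rm I}\Delta_0}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\Q}{{\rm Q}}
\newcommand{\HC}{{\rm HCon}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\LOG}{\ell\!{\it og}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\nm}[1]{\underline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Herbrand Consistency of\\ Arbitrarily Axiomatized Arithmetical Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
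\maketitle

\begin{abstract}
Salehi proved G\"odel's second incompleteness theorem for the Herbrand
consistency of $\ID+\Omega_1$ and of $\ID$, taken with their standard axioms.
We show that there is one theorem $B$ of $\ID$ such that no consistent
recursively enumerable theory which proves $B$ proves its own Herbrand
consistency, however the theory is axiomatized. For Salehi's weaker statement
$\HC^*$ the same holds once the theory proves $x^{g(x)}$ total, for an
arbitrarily slow unbounded $g$. The proof uses Pell equations in place of the
Skolem functions of induction axioms.

For theories containing the standard axioms of $\ID+\Omega_n$, we show that
unprovability persists for terms of depth $x+g(x)$ with $x\in\LOG^{n+2}$. The
best previous bound, due to Adamowicz and Zdanowski, was $(1+\varepsilon)x$.
Examples show that in the general forms of these two results $g$ cannot be
replaced by a constant.
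\end{abstract}

\section{Introduction}

For Hilbert-style proofs, G\"odel's second incompleteness theorem holds for
every consistent recursively enumerable (r.e.)\ extension of Robinson's
arithmetic $\Q$, whatever its axioms are \cite{Pud85}. Herbrand consistency is
more delicate. A Herbrand proof can only instantiate Skolemized axioms and has
no lemmas. So two sets of axioms with the same consequences may have Herbrand
consistency statements which a weak theory cannot prove equivalent. Paris and
Wilkie \cite{PW81} raised the problem of the cut-free consistency of $\ID$.
Pudl\'ak \cite{Pud85} noted that the Herbrand version of G\"odel's theorem holds
above $\ID+\Exp$, and left weaker theories open. The following results are the
closest to ours.

\smallskip\noindent$\bullet$
Adamowicz and Zbierski \cite{AZb01} proved the Herbrand version for
$\ID+\Omega_2$, and Adamowicz \cite{Ada02} gave a model-theoretic proof for
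$\ID+\Omega_n$ with $n\ge2$.

\smallskip\noindent$\bullet$
Salehi \cite{Sal12a} proved $\ID+\Omega_1\nvdash\HC(\ID+\Omega_1)$ and, for a
weaker statement $\HC^*$, that $\ID\nvdash\HC^*(\ID)$. Extending work of
Ko{\l}odziejczyk \cite{Kol06}, he showed that $\ID+\bigwedge_j\Omega_j$ does not
prove the Herbrand consistency of $\ID$ \cite{Sal12b}. Finite fragments are
treated in \cite{Kol06,Sal13}.

\smallskip\noindent$\bullet$
Willard \cite{Wil02,Wil07} proved the tableau version for $\ID$ and for theories
whose axioms include $\Q$ and a certain $\Pi_1$ sentence, and the Herbrand
version when totality of squaring is an axiom. In the other direction, he found
unconventional axioms for $\ID$ which have a consistent extension proving its own
Herbrand consistency \cite{Wil09}.

\smallskip\noindent$\bullet$
Adamowicz and Zdanowski \cite{AZd11} proved that, for $n\ge1$, the theory
$\ID+\Omega_n$ does not prove a variant of its Herbrand consistency restricted
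to terms of depth in $(1+\varepsilon)\LOG^{n+2}$. It does prove that variant for
depths in $\LOG^{n+3}$.

\smallskip
These unprovability proofs for Herbrand consistency rely on Skolem functions
that come from particular axioms. Salehi \cite{Sal12a} asks for one short proof
that covers every theory extending $\Q$, for a canonical definition of Herbrand
consistency. We obtain the following.

\begin{enumerate}
\item There is a theorem $B$ of $\ID$ such that $T\nvdash\HC(T)$ for
\emph{every} consistent r.e.\ theory $T\vdash B$, with no condition on its
axioms. The same holds for a variant of $\HC^*$ in which terms may be
abbreviated. It holds for $\HC^*$ itself if $T$ proves some $x^{g(x)}$ total,
with $g$ nondecreasing and unbounded (Theorem~\ref{main}).
\item For $n\ge0$ and every consistent r.e.\ theory containing the standard
axioms of $\ID+\Omega_n$, the depth $(1+\varepsilon)x$ can be lowered to
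$x+g(x)$, where $x\in\LOG^{n+2}$ (Theorem~\ref{depth}). It follows that the
totality of a function whose iterates stay below $2^x$ does not suffice to prove
$\HC^*(\ID)$ (Corollary~\ref{subexp}).
\item The general forms of both results fail for constant $g$
(Theorem~\ref{self}). For $\Q$ itself, the answer to Salehi's question depends
on how Herbrand consistency is formalized (Theorem~\ref{robinson}).
\end{enumerate}

We replace the shrinking of witnesses in \cite{Ada02,Sal12a} by a direct
diagonal argument with control on the size of proofs, in the tradition of
\cite{Pud85,Wil02}. The new point is that our G\"odel sentence is purely
existential, although it asserts that a very large number exists. Its Skolem
symbols are therefore constants, and terms can be substituted for them whatever
the axioms of $T$ are. The large number is certified by a Pell equation. This
device goes back to J.~Robinson \cite{Rob52}, and was used in weak arithmetic by
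Kaye \cite{Kay90}.

Section~2 fixes the definitions. Section~3 treats arbitrary axioms, and
Section~4 the standard ones. Section~5 shows that the hypotheses are needed.

\section{Basic Definitions and Arithmetizations}

\subsection{Herbrand Consistency}

The language is ${\mathcal L}_A=\langle0,\s,+,\cdot,\le\rangle$, and $1,2$ stand
for $\s0,\s\s0$. A \emph{theory} is a set of sentences, and is not identified
with its deductive closure.

We Skolemize as in \cite{Sal12a}. A formula $\varphi$ is put in rectified
negation normal form. Each existential quantifier $\exists x\,\psi$ is then
removed by replacing $x$ with ${\mathfrak f}_{\exists x\psi}(\vec y)$, where
$\vec y$ lists the free variables of $\exists x\,\psi$. The result is
$\varphi^{\sf S}$, and deleting its universal quantifiers gives the open formula
$\varphi^\Sk$. The implication $\varphi^{\sf S}\to\varphi$ is valid. Its converse
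holds when the Skolem symbols denote functions that choose witnesses. So
$T^\Sk=\{\varphi^{\sf S}\mid\varphi\in T\}$ is a universal theory, conservative
over $T$.

The \emph{identity axioms} are reflexivity, symmetry, transitivity, and
replacement of equals in one argument of a function or relation symbol.

\begin{definition}
Let $\Lambda$ be a finite set of closed terms, possibly with Skolem symbols. An
\emph{assignment} on $\Lambda$ gives truth values to the formulas $t=t'$ and
$t\le t'$ for $t,t'\in\Lambda$. An open sentence is \emph{available} if its terms
belong to $\Lambda$. A \emph{$T$-evaluation} is an assignment satisfying all
available instances of the identity axioms and of $\varphi^\Sk$ for
$\varphi\in T$. We consider three statements.
\begin{itemize}
\item $\HC(T)$: there is a $T$-evaluation on every $\Lambda$.
\item $\HC^*(T)$: there is a $T$-evaluation on every $\Lambda$ for which
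$\omega_1(\gn\Lambda)$ exists.
\item $\HC^\circ(T)$: like $\HC^*(T)$, but $\Lambda$ may contain new constants,
and the evaluation must satisfy any prescribed available \emph{system of
abbreviations}. This is a list of equations ${\mathfrak c}_i=t_i$, where the
${\mathfrak c}_i$ are distinct new constants and $t_i$ contains only those
${\mathfrak c}_j$ with $j<i$.
\end{itemize}
\end{definition}

The first two statements are those of \cite{Sal12a}. The third allows a repeated
subterm to be written only once. Each of the three is true exactly when $T$ is
consistent.

\begin{definition}\label{proofs}
A \emph{$T$-proof} of an open formula $\alpha$ is a finite list of substitution
instances of identity axioms and of formulas $\varphi^\Sk$, $\varphi\in T$, of
which $\alpha$ is a tautological consequence. The terms may contain variables,
and the axioms used are recorded with the list. A \emph{$T$-refutation} is such
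a list which has no variables and is unsatisfiable.
\end{definition}

Substituting terms for variables turns a $T$-proof into a $T$-proof. The
concatenation of $T$-proofs proves every tautological consequence of their
conclusions. By Herbrand's theorem, each open theorem of $T^\Sk$ has a
$T$-proof. If $T^\Sk\vdash\exists\vec y\,\alpha$ with $\alpha$ open, then some
disjunction of instances of $\alpha$ has a $T$-proof.

To \emph{apply a fixed theorem} means to choose one such standard proof, with no
variables beyond those of its conclusion, and to substitute terms in it. The
number of symbols produced is linear in that of the terms, and their depth grows
by at most a constant.

\subsection{Arithmetization}

As usual, $\exp(x)=2^x$ and $\log x=\min\{y\mid x\le2^y\}$, and superscripts on
functions denote iteration. Put $\omega_0(x)=x^2$ and
$\omega_{n+1}(x)=\exp(\omega_n(\log x))$. The sentence $\Omega_n$ says that
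$\omega_n$ is total, and $x\in\LOG^n$ says that $\exp^n(x)$ exists.

We use the efficient coding of \cite[Chapter V]{HP98}. The \emph{size} of a
syntactic object $X$ is $\|X\|=\log\gn X$. It is at least the number of symbols
in $X$, and at most a constant times their total size. An assignment on
$\Lambda$ is coded as a table. So its size is at least
$({\rm card}\,\Lambda)^2$, and it is $O(\|\Lambda\|^2)$. For a fixed finite $T$,
each available instance, together with the computation of its truth value, also
has size $O(\|\Lambda\|^2)$.

An r.e.\ theory is given by any formula $\exists y\,\tau(x,y)$, with $\tau$
bounded, that defines its axioms in $\N$. We call $y$ a \emph{witness} of the
axiom $x$.

An \emph{$\omega_1$-cut} of a model is an initial segment closed under
$\omega_1$. Apart from the search for axioms and their witnesses, syntactic
notions are expressed with quantifiers bounded by iterates of $\omega_1$. Hence
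they are absolute for $\omega_1$-cuts. When a $T$-proof is said to lie in a cut,
the witnesses of its axioms are to lie there too.

\begin{definition}
A \emph{gauge} for $T$ is a function $g$ with a bounded graph which is unbounded
on $\N$, and which $T$ proves to be total, nondecreasing and at most the
identity.
\end{definition}

The theory $\ID$ has a $\Pi_1$ axiomatization, and $\ID+\Exp$ is finitely
axiomatizable \cite{GD82,HP98}. So we can fix a $\Pi_1$ sentence $B$, provable in
$\ID$, with the following properties.
\begin{itemize}
\item $B$ implies $\Q$ and the axioms of discretely ordered semirings, and
$B+\Exp\vdash\ID$.
\item $B$ proves the elementary facts on exponentiation and coding used below,
and the inductions in Lemmas~\ref{omega} and~\ref{pell}.
\item $B+\Omega_1$ proves the closure of Herbrand proofs under substitution and
concatenation. It also proves the correctness of the recursions in the proofs of
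Lemma~\ref{numerals} and Theorems~\ref{main} and~\ref{depth}.
\end{itemize}
The last item needs only finitely many inductions, and they are the same for all
$T$. Indeed, each recursion runs in polynomial time in its parameters. A finite
set of axioms and some fixed proofs from them are among the parameters, and
$\tau$ is not mentioned. Every $\omega_1$-cut of a model of $B$ satisfies
$B+\Omega_1$, and we shall always carry out the recursions in such a cut.

\begin{lemma}\label{fail}
If an $\omega_1$-cut $\K$ of $\M\models B$ contains a $T$-refutation, then
$\HC^*(T)$ fails in $\M$. If $\K$ contains a list which is a $T$-refutation
except that it also includes a system of abbreviations, then $\HC^\circ(T)$
fails in $\M$.
\end{lemma}
\begin{proof}
Let $\Lambda\in\K$ be the set of all subterms in the list. Then
$\omega_1(\gn\Lambda)$ exists, and every assignment on $\Lambda$ lies in $\K$.
An evaluation of the required kind would satisfy the whole list.
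\end{proof}

We use binary numerals: $\nm0=0$, and $\nm i=2\cdot\nm{i'}+\epsilon$ if
$i=2i'+\epsilon>0$ with $\epsilon\in\{0,1\}$.

\begin{lemma}\label{omega}
$B+\HC(T)\vdash\Omega_1$.
\end{lemma}
\begin{proof}
Given $x$, put $N=\lceil(\log x)^{2/3}\rceil$. The set $\{\nm i\mid i<N\}$ has
size $O(N\log N)=O(\log x)$, so it has a code. An evaluation on it is a number
$y$ with $\log y\ge(\log x)^{4/3}$. Since $(4/3)^3>2$, three such steps show that
$\omega_1(x)$ exists.
\end{proof}

The next lemma is the familiar completeness of binary calculation
(cf.\ \cite{WP87}).

\begin{lemma}\label{numerals}
Let $T\vdash B$, and let $\alpha(\vec x)$ be an open ${\mathcal L}_A$-formula.
There is a polynomial-time procedure which, provably in $B+\Omega_1$, takes any
$\vec a$ satisfying $\alpha$ to a $T$-proof of $\alpha(\nm{\vec a})$ without
variables. It uses only a fixed finite set of axioms and Skolem symbols.
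\end{lemma}
\begin{proof}
We first prove $\nm i+\nm j+\epsilon=\nm{i+j+\epsilon}$, for
$\epsilon\in\{0,1\}$, by recursion on binary notation. Write $i=2i'+\mu$,
$j=2j'+\nu$ and $\mu+\nu+\epsilon=2\epsilon'+\delta$, with binary digits
$\mu,\nu,\epsilon',\delta$. Apply the fixed theorem
\[
x+y+\epsilon'=z\ \to\ (2x+\mu)+(2y+\nu)+\epsilon=2z+\delta
\]
to the equation for $i',j',\epsilon'$. The numeral $\nm0$ is handled by
$0=2\cdot0+0$. Next, from $\nm i\cdot\nm{j'}=\nm{ij'}$, two additions and
distributivity give $\nm i\cdot\nm j=\nm{ij}$. So any fixed term can be evaluated
at numerals.

A true literal between numerals follows by a fixed theorem from the identity
axioms or from a true equation $\nm i+\nm j+\epsilon=\nm k$. Finally, $\alpha$
follows tautologically from the true literals built on its atoms.
\end{proof}

\section{Herbrand Consistency under Arbitrary Axioms}

This section proves our main theorem.

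\begin{theorem}\label{main}
Let $T$ be a consistent r.e.\ theory such that $T\vdash B$. Then:
\begin{enumerate}
\item[\rm(1)] $T\nvdash\HC^\circ(T)$;
\item[\rm(2)] if $T$ proves that $x\mapsto x^{g(x)}$ is total for some gauge $g$,
then $T\nvdash\HC^*(T)$;
\item[\rm(3)] $T\nvdash\HC(T)$.
\end{enumerate}
\end{theorem}

\subsection{Open Certificates for Large Numbers}

Let $W(d,b,l,k)$ be the equation
\[
(1+dl)^2=1+d(d+2)(b+dk)^2 .
\]
With $D=d(d+2)=(d+1)^2-1$, it describes a solution of $x^2=1+Dy^2$ such that
$x\equiv1$ and $y\equiv b$ modulo $d$.

\begin{lemma}\label{pell}
In $\N$, for all $d,b$ there are $l,k$ with $W(d,b,l,k)$. Moreover, $B$ proves
the following.
\begin{enumerate}
\item[\rm(a)] $W(d,1,1,0)$, and $W(d,b,l,k)\to W(d,b+b,L,K)$ for certain
${\mathcal L}_A$-terms $L,K$ in $d,b,l,k$.
\item[\rm(b)] If $W(d,b,l,k)$ and $(2+2dl)^z$ exists, then
$\exists l',k'\,W(d,bz,l',k')$.
\item[\rm(c)] If $W(d,b,l,k)$ and $b<d$, then $2^b$ exists and $2^b\le1+dl$.
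\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $W(d,0,0,0)$ and $W(d,1,1,0)$ hold. Suppose $W(d,b_i,l_i,k_i)$ for
$i=1,2$, and put $x_i=1+dl_i$ and $y_i=b_i+dk_i$. The pair
$(x_1x_2+Dy_1y_2,\ x_1y_2+x_2y_1)$ is again a solution. Thus $W(d,b_1+b_2,l,k)$
holds with
\[
l=l_1+l_2+dl_1l_2+(d+2)y_1y_2,\qquad k=k_1+k_2+l_1y_2+l_2y_1 .
\]
This gives (a) and the assertion about $\N$. Also $1+dl\le2x_1x_2$, since
$Dy_i^2\le x_i^2$.

Part (b) is trivial for $d=0$. For $d\ge1$, use the addition above to show, by
induction on $i\le z$, that there are $l',k'$ with $W(d,bi,l',k')$ and
$1+dl'\le(2+2dl)^i$. This is a bounded induction, because $l',k'\le1+dl'$.

For (c), we show by induction on $x$ that $2^b\le x$ whenever $x^2=1+Dy^2$,
$b<d$, $x\equiv1$ and $y\equiv b\pmod d$. This is clear for $b=0$. If $b>0$, then
$y\ge1$ and $d\ge2$. Put
\[
a=d+1,\qquad x'=ax-Dy,\qquad y'=ay-x .
\]
Here $y'\ge0$ because $x^2\le a^2y^2$, and $x'>0$ because $a^2x^2>D^2y^2$. Direct
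calculation gives $x'^2=1+Dy'^2$ and $x=ax'+Dy'\ge2x'$. Modulo $d$ we have
$x'\equiv1$ and $y'\equiv b-1$. Hence $2^{b-1}\le x'$, and so $2^b\le x$.
\end{proof}

Gaifman and Dimitracopoulos \cite{GD82} proved that in $\ID+\Exp$ every bounded
formula is equivalent to an existential one. We need the following one-sided
version without $\Exp$.

\begin{lemma}\label{mrdp}
For each bounded ${\mathcal L}_A$-formula $\theta(\vec x)$ there is an open
${\mathcal L}_A$-formula $\theta_0(\vec x,\vec w)$ such that
$B\vdash\theta_0\to\theta$ and $\N\models\theta\to\exists\vec w\,\theta_0$.
\end{lemma}
\begin{proof}
Choose an open $\eta$ with
$B+\Exp\vdash\theta(\vec x)\leftrightarrow\exists\vec v\,\eta(\vec x,\vec v)$.
Let $t_0$ be the sum of the variables $\vec x,\vec v$. For some $j\in\N$,
\[
B\vdash\ \eta(\vec x,\vec v)\wedge t_0\in\LOG^j\ \to\ \theta(\vec x).
\]
Otherwise compactness gives a model of $B+\eta+\neg\theta$ in which all the
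numbers $\exp^j(t_0)$ exist. The initial segment they determine satisfies
$B+\Exp+\eta+\neg\theta$, which is impossible.

Take new variables $l_i,k_i$, and put $t_{i+1}=1+(t_i+1)l_i$. Let $\theta_0$ be
\[
\eta\ \wedge\ \bigwedge_{i<j}W(t_i+1,t_i,l_i,k_i).
\]
By Lemma~\ref{pell}(c), the added conjuncts imply $2^{t_i}\le t_{i+1}$, and hence
$t_0\in\LOG^j$. In $\N$ they can always be satisfied.
\end{proof}

\subsection{The Diagonal Lemma}

The following lemma produces a model in which a true existential statement about
$m$ has a very short disproof.

\begin{lemma}\label{diag}
Let $T\vdash B$ be consistent and r.e., and let $g$ be a gauge for $T$. Let
$\gamma(v,\vec u)$ be an open formula, possibly with Skolem symbols, such that
\[
T^\Sk\vdash\gamma(v,\vec u)\to v\in\LOG
\quad\text{and}\quad
T^\Sk\vdash\exists\vec u\,\gamma(\nm i,\vec u)\ \text{ for all }i\in\N .
\]
Then there are $\M\models T^\Sk$, an element $m\in\M$, and a $T$-proof $\Pi$ of
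$\neg\gamma(\nm m,\vec u)$ in $\M$, such that:
\begin{enumerate}
\item[\rm(a)] $g(m)$ is nonstandard and $\M\models\exists\vec u\,\gamma(m,\vec u)$;
\item[\rm(b)] $\|\Pi\|\le(\log m)^j$ for some $j\in\N$;
\item[\rm(c)] the only variables in $\Pi$ are $\vec u$, and they occur within
terms at depth at most $\log g(m)$;
\item[\rm(d)] the Skolem symbols, axioms and witnesses of $\Pi$ have codes at
most $g(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta(x,y)$ say that $x$ codes an open formula $\chi(v_0,\dots)$, and that
$\neg\chi(\nm x,\dots)$ has a $T$-proof whose code and witnesses are at most
$g(y)$. We also require $y$ to exceed the iterate of $\omega_1$ that bounds the
quantifiers needed to check this proof. Then $\theta$ is a bounded formula. Take
$\theta_0$ from Lemma~\ref{mrdp}, and put
\begin{align*}
\chi_0(v_0,y,\vec w,v)&\ =\ \theta_0(v_0,y,\vec w)\ \wedge\ v_0+y+\textstyle\sum_iw_i\le v,\\
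\chi(v_0,y,\vec w,v,\vec u)&\ =\ \chi_0(v_0,y,\vec w,v)\ \wedge\ \gamma(v,\vec u).
\end{align*}
Let $e=\gn\chi$.

We claim that $\neg\chi(\nm e,y,\vec w,v,\vec u)$ has no $T$-proof in $\N$. If it
had one, $\theta(e,y)$ would be true for large $y$, since $g$ is unbounded. Then
some numerical instance of $\chi_0(\nm e,y,\vec w,v)$ would be true, and so
provable in $T$. By the hypothesis on $\gamma$, the theory $T^\Sk$ would prove the
existential closure of $\chi(\nm e,y,\vec w,v,\vec u)$. This contradicts its
consistency.

By Herbrand's theorem there is therefore $\M\models T^\Sk$ in which
$\chi(e,y,\vec w,m,\vec u)$ holds for some elements $y,\vec w,m,\vec u$. Then
$\M\models\theta(e,y)$. Let $\Pi_0$ be the $T$-proof given by $\theta$. Its code
and witnesses are at most $g(y)\le g(m)$. If $g(m)$ were standard, $\Pi_0$ would
be a $T$-proof in $\N$, against the claim. This proves (a).

Since $m$ is nonstandard and $2^m$ exists, the set
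\[
\K_0=\{a\in\M\mid\log a\le(\log m)^j\text{ for some }j\in\N\}
\]
is an $\omega_1$-cut. Work in $\K_0$. In $\Pi_0$, substitute the numerals of
$y,\vec w,m$ for the corresponding variables, and substitute $0$ for all other
variables except $\vec u$. Append the $T$-proof of the true sentence
$\chi_0(\nm e,\nm y,\nm{\vec w},\nm m)$ given by Lemma~\ref{numerals}. The
resulting list $\Pi$ proves $\neg\gamma(\nm m,\vec u)$ and lies in $\K_0$, which
gives (b). The appended proof has no variables, and its axioms and symbols are
standard. Since $\gn{\Pi_0}\le g(m)$, we get (c) and (d).
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{pell}, we can apply Lemma~\ref{diag}, with the identity as gauge,
to the formula
\[
\gamma(v,b,l,k)\ =\ v\le b\ \wedge\ W(b+1,b,l,k).
\]
Let $\M,m,\Pi$ be as in that lemma. Since $2^m$ exists, the set
\[
\K=\{a\in\M\mid(\log a)^j\le m\text{ for all }j\in\N\}
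\]
is an $\omega_1$-cut. It contains $m$ and $\Pi$. We shall contradict $\Pi$
inside $\K$.

\medskip\noindent
(1) Put $h=\log m$ and $b=2^h$, and let ${\sf d}$ be the term $\nm b+1$. With
$L,K$ from Lemma~\ref{pell}(a), introduce the abbreviations
${\mathfrak l}_0=1$, ${\mathfrak k}_0=0$ and, for $i<h$,
\[
{\mathfrak l}_{i+1}=L({\sf d},\nm{2^i},{\mathfrak l}_i,{\mathfrak k}_i),\qquad
{\mathfrak k}_{i+1}=K({\sf d},\nm{2^i},{\mathfrak l}_i,{\mathfrak k}_i).
\]
Start from $W({\sf d},\nm1,{\mathfrak l}_0,{\mathfrak k}_0)$, and apply $h$ times
the fixed theorem
\begin{multline*}
W(d,x,l,k)\wedge x+x=x'\wedge l'=L(d,x,l,k)\wedge k'=K(d,x,l,k)\\
\to W(d,x',l',k').
\end{multline*}
Lemma~\ref{numerals} supplies $\nm{2^i}+\nm{2^i}=\nm{2^{i+1}}$ and
$\nm m\le\nm b$. So we derive
$\gamma(\nm m,\nm b,{\mathfrak l}_h,{\mathfrak k}_h)$ from the abbreviations.
Append $\Pi$, with $\nm b,{\mathfrak l}_h,{\mathfrak k}_h$ substituted for its
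variables. The resulting list is unsatisfiable and has size $(\log m)^{O(1)}$.
By Lemma~\ref{fail}, $\HC^\circ(T)$ fails in $\M$.

\medskip\noindent
(2) Apply Lemma~\ref{mrdp} to the bounded formula $z\le g(w)$. This gives an open
formula $\kappa(z,\vec w)$, with $w$ among $\vec w$, which implies $z\le g(w)$
and is satisfiable in $\N$ for each $z$. In $T$, if $z\le g(w)$, then $x^z$
exists for every $x$, being at most $(x+w+1)^{g(x+w+1)}$. So, by
Lemma~\ref{pell}(b),
\[
T\vdash\ \kappa(z,\vec w)\wedge x\cdot z=x'\wedge W(d,x,l,k)\ \to\
\exists l',k'\,W(d,x',l',k').
\]
Herbrand's theorem gives finitely many pairs of terms $(L_r,K_r)$ in
$z,\vec w,d,x,x',l,k$, and a fixed $T$-proof of
\begin{equation}\label{step}
\kappa(z,\vec w)\wedge x\cdot z=x'\wedge W(d,x,l,k)\ \to\
\bigvee_rW(d,x',L_r,K_r).
\end{equation}
Let $C\ge2$ be a standard bound on the number of symbols in \eqref{step} and in
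its proof. Note that $C$ does not depend on the value of $z$.

For every standard $c$ there are standard $\vec w$ with $\kappa(c,\vec w)$.
Passing to an elementary extension of $\M$, and defining $\K$ there, we may
assume that $\M\models\kappa(c,\vec w)$ for some nonstandard $c\le m$ and some
$\vec w\le m$. Let $h$ be least with $c^h\ge m$. Put $b=c^h\le m^2$ and
${\sf d}=\nm b+1$. Since $c^{h-1}<m$ and $c$ is nonstandard,
\begin{equation}\label{small}
C^{jh}\le m\qquad\text{for all }j\in\N .
\end{equation}
In particular $2^{C^h}\in\K$, and we use this number as a parameter in the
following recursion.

Define sets $F_i$ of pairs of closed terms, for $i\le h$. Let $F_0=\{(1,0)\}$.
Let $F_{i+1}$ consist of the pairs obtained from the $(L_r,K_r)$ by substituting
\[
\nm c,\ \ \nm{\vec w},\ \ {\sf d},\ \ \nm{c^i},\ \ \nm{c^{i+1}},\ \ {\sf l},\ \ {\sf k}
\qquad\text{for}\qquad z,\ \ \vec w,\ \ d,\ \ x,\ \ x',\ \ l,\ \ k,
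\]
where $({\sf l},{\sf k})$ ranges over $F_i$. Then $F_i$ has at most $C^i$
members, and each of its terms has $C^i\cdot O(\log m)$ symbols.

Lemma~\ref{numerals} supplies proofs of $\kappa(\nm c,\nm{\vec w})$, of
$\nm{c^i}\cdot\nm c=\nm{c^{i+1}}$ and of $\nm m\le\nm b$. At stage $i$, apply
\eqref{step} once for each member of $F_i$. By induction on $i$, the list
obtained proves
\[
\bigvee_{({\sf l},{\sf k})\in F_i}W({\sf d},\nm{c^i},{\sf l},{\sf k}).
\]
For $i=h$ this yields the disjunction of the sentences
$\gamma(\nm m,\nm b,{\sf l},{\sf k})$ over $F_h$. For each of them, append the
instance of $\Pi$ that proves its negation. The result is a $T$-refutation of
size at most $C^{2h}(\log m)^{O(1)}$. By \eqref{small} it lies in $\K$, so
$\HC^*(T)$ fails in $\M$.

\medskip\noindent
(3) Suppose $T\vdash\HC(T)$. Then $T\vdash\Omega_1$ by Lemma~\ref{omega}, so $T$
proves that $x^{\log x}$ is total. Since $\HC(T)$ implies $\HC^*(T)$, this
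contradicts (2).
\end{proof}

\section{Herbrand Consistency of $\ID+\Omega_n$}

Let $\HC^*(T;d)$ be $\HC^*(T)$ restricted to sets of terms of depth at most $d$.
Constants have depth $0$.

\subsection{Regular Theories}

A bound on depth is meaningful only when we know what one function symbol can
do. The following condition isolates what we need from the standard axioms.

\begin{definition}
A theory $T\vdash B$ is \emph{$n$-regular} if there are an open formula
$E^\circ(x,u)$, possibly with Skolem symbols, and a unary symbol ${\mathfrak w}$,
such that $T^\Sk$ proves
\[
E^\circ(x,u)\leftrightarrow u=\exp^{n+2}(x)
\qquad\text{and}\qquad
E^\circ(x,u)\to E^\circ(\s x,{\mathfrak w}u).
\]
\end{definition}

\begin{lemma}\label{regular}
If $T$ contains the standard axioms of $\ID$, and also $\Omega_n$ in case
$n\ge1$, then $T$ is $n$-regular.
\end{lemma}
\begin{proof}
We extend the trick that gives a squaring symbol in \cite{Sal12a}. Let $\psi(x)$
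be a bounded formula provable in $T$. Its induction axiom has the form
\[
\neg\psi(0)\ \vee\ \exists x\big(\psi(x)\wedge\neg\psi(\s x)\big)\ \vee\
\forall x\,\psi(x).
\]
The first two disjuncts are refutable in $T$, and hence their Skolemizations are
refutable in $T^\Sk$. So $T^\Sk\vdash\psi^{\sf S}$.

Taking $\psi$ to be $\exists y\le x\cdot x\,(y=x\cdot x)$ gives a symbol
${\mathfrak w}$ for $\omega_0$. For $n\ge1$, the axiom $\Omega_n$ gives a symbol
${\mathfrak w}$ for $\omega_n$. In both cases
$\omega_n(\exp^{n+2}(x))=\exp^{n+2}(x+1)$ is provable.

Next let $E$ be the bounded formula $u=\exp^{n+2}(x)$, and take $\psi$ to be
$E\vee\neg E$. Then $T^\Sk$ proves $E^{\sf S}\vee(\neg E)^{\sf S}$. So in $T^\Sk$
the universal formulas $E^{\sf S}$ and $(\neg E)^{\sf S}$ are equivalent to $E$
and $\neg E$. By Herbrand's theorem, some finite conjunction $E^\circ$ of
instances of the matrix of $E^{\sf S}$ already contradicts $(\neg E)^{\sf S}$.
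This $E^\circ$ is equivalent to $E$.
\end{proof}

\subsection{The Main Theorem for Terms of Bounded Depth}

\begin{theorem}\label{depth}
Let $n\ge0$, let $T$ be a consistent, r.e., $n$-regular theory, and let $g$ be a
gauge for $T$. Then
\[
T\nvdash\ \forall x\in\LOG^{n+2}\ \ \HC^*\big(T;\,x+g(x)\big).
\]
This remains true if only Skolem symbols and axioms with codes at most $g(x)$
are admitted.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{diag} to $g$ and $\gamma=E^\circ$, obtaining $\M,m,\Pi$. Then
$m\in\LOG^{n+2}$. So
\[
\K=\{a\in\M\mid\log a\le m^j\text{ for some }j\in\N\}
\]
is an $\omega_1$-cut, and we work in it.

As in \cite{Ada02,Sal12a}, form a chain of terms: ${\sf w}_0$ is the numeral of
$\exp^{n+2}(0)$, and ${\sf w}_{i+1}={\mathfrak w}({\sf w}_i)$. Start from
$E^\circ(\nm0,{\sf w}_0)$, and apply $m$ times the fixed theorem
\[
E^\circ(x,u)\wedge\s x=x'\ \to\ E^\circ(x',{\mathfrak w}u).
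\]
Lemma~\ref{numerals} supplies $\s\nm i=\nm{i+1}$. We obtain a $T$-proof of
$E^\circ(\nm m,{\sf w}_m)$ of size $m^{O(1)}$, whose terms have depth at most
$m+O(1)$.

Append $\Pi$ with ${\sf w}_m$ substituted for $u$. This gives a $T$-refutation in
$\K$. By Lemma~\ref{diag}(b) and (c), its terms have depth at most
$m+O(1)+\log g(m)$. As $g(m)$ is nonstandard, this is at most $m+g(m)$. The
symbols and axioms used are standard or come from $\Pi$, so their codes are at
most $g(m)$. As in Lemma~\ref{fail}, the set of its subterms carries no
evaluation for these axioms.
\end{proof}

Both unprovability results of \cite{Sal12a} are special cases. The choice
$g(x)=\lfloor\varepsilon x\rfloor$ gives the depth considered in \cite{AZd11},
but $g$ may be any iterated logarithm, or slower still.

\begin{corollary}\label{subexp}
There are $\M\models\ID$ and a nonstandard $a\in\M$ such that $2^a$ exists and
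$\HC^*(\ID)$ fails in every $\omega_1$-cut containing $a$.

In particular, let $f\ge\omega_1$ have a bounded graph and be nondecreasing, with
an initial segment as its domain, all provably in $\ID$. Suppose that for each
$j\in\N$ there is $n_j\in\N$ for which $\ID$ proves that $f^j(x)$ exists and is at
most $2^x$ whenever $n_j\le x\in\LOG$. Then
\[
\ID+\text{``$f$ is total''}\ \nvdash\ \HC^*(\ID).
\]
\end{corollary}
\begin{proof}
In the preceding proof take $T=\ID$, $n=0$ and $a=2^m$. Then $\K$ is the least
$\omega_1$-cut containing $a$, and it contains a refutation. For the second part,
the numbers $f^j(a)$, $j\in\N$, determine an $\omega_1$-cut which satisfies $\ID$
and is closed under $f$.
\end{proof}

The cut determined by the numbers $\omega_j(a)$ gives the theorem of
\cite{Sal12b}. On the other hand, $\ID+\Exp$ does prove the Herbrand consistency
of $\ID$ (see \cite{Sal12b}).

\section{Essentiality of the Hypotheses}

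\subsection{Unboundedness of the Gauge}

The proof of the next theorem follows Willard's method of self-justifying axioms.
Part (1) is his exception \cite{Wil09}, adapted to the present definitions.

\begin{theorem}\label{self}
\begin{enumerate}
\item[\rm(1)] There is a finite true theory $T\vdash B$ with $T\vdash\HC^*(T)$.
\item[\rm(2)] For every $n$ there is a finite true $n$-regular theory $T$ such
that, for all $k\in\N$,
\[
T\vdash\ \forall x\in\LOG^{n+2}\ \ \HC^*(T;\,x+k).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Call a formula \emph{tame} if each of its quantifiers is bounded by a variable.
A bounded formula $\theta(\vec x)$ becomes a tame formula $\theta^z$ when all its
quantifiers are also bounded by $z$. For a suitable term $t$, the ordered
semiring axioms prove $\theta\leftrightarrow\theta^z$ whenever $z\ge t(\vec x)$.
Hence any true $\Pi_1$ sentence follows from a finite true set of universal
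closures of tame formulas. Let $F$ be such a set for $B$.

Interpret the Skolem symbols of the theory under construction in $\N$ by least
witnesses, with value $0$ when there is none. Interpret all other Skolem symbols
by $0$. A Skolem function coming from a tame formula then never exceeds its
largest argument.

For a finite theory $A$, say that $\Lambda$ is \emph{$A$-refuted below $z$} if
two conditions hold. First, $z$ exceeds $\gn\Lambda$ and the fixed power of
$\omega_1(\gn\Lambda)$ that bounds the assignments on $\Lambda$. Second, each
assignment falsifies an available instance of an identity axiom or of a
Skolemized member of $A$, and the computation verifying this is below $z$. This
is expressed by a tame formula, and it implies that $\Lambda$ has no
$A$-evaluation. Conversely, for a fixed $A$, the sentence $B$ proves that a set
with no $A$-evaluation is $A$-refuted below every $z$ that exceeds a suitable
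standard power of $\omega_1(\gn\Lambda)$.

\medskip\noindent
(1) By diagonalization, take $T=F\cup\{\forall z\,\psi(z)\}$, where the tame
formula $\psi(z)$ says that no set is $T$-refuted below $z$. Then
$T\vdash\HC^*(T)$.

Suppose $T$ is not true, and let $\Lambda$ have the least code among the sets
with no $T$-evaluation. By induction, a term with $\ell$ symbols has value at most
$2^{\ell-1}$. So every subterm of a member of $\Lambda$ has a value
$z\le\gn\Lambda$. For such $z$, the statement $\psi(z)$ concerns only sets with
smaller codes, and is therefore true. Thus all available instances of the
Skolemized axioms are true under our interpretation. The assignment given by
truth is then a $T$-evaluation on $\Lambda$, a contradiction.

\medskip\noindent
(2) Enlarge $F$ so that it proves that $\omega_n$, where defined, maps
$\exp^{n+2}(x)$ to $\exp^{n+2}(x+1)$. Add the axioms $\Omega_n$ and
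$\forall x,u,z\,(E^z\vee\neg E^z)$, where $E$ is $u=\exp^{n+2}(x)$ and $\Omega_0$
is $\forall x\exists y\,(y=x\cdot x)$. As in Lemma~\ref{regular}, the formula
$E^z$ now has an open equivalent. Substituting a suitable term for $z$ gives one
for $E$. So $F$ is $n$-regular.

Choose $k_0$ such that, for $i\ge k_0$, each function symbol of $F^\Sk$ takes
arguments at most $\exp^{n+2}(i)$ to a value at most $\exp^{n+2}(i+1)$. This is
possible, since for $n=0$ the Skolem functions other than squaring come from tame
formulas, and for $n\ge1$ those other than $\omega_n$ are polynomially bounded.
Even after further tame axioms are added, a term of depth at most $x$ has value
at most $\exp^{n+2}(x+k_0)$.

Take $T=F\cup\{\forall z\,\psi(z)\}$, where the tame formula $\psi(z)$ says: if
$\exp^{n+2}(x+k_0)<z$, then no set of terms of depth at most $x$ is $T$-refuted
below $z$. Since $T$ proves that $\LOG^{n+2}$ is closed under successor, it proves
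the required sentences.

Suppose $T$ is not true. Let $x$ be least such that some set $\Lambda$ of terms
of depth at most $x$ has no $T$-evaluation. The subterms of its members have
values $z\le\exp^{n+2}(x+k_0)$. For such $z$, the statement $\psi(z)$ concerns
only depths smaller than $x$, and so it is true. This gives a contradiction as
in (1).
\end{proof}

\subsection{Theories below $B$}

\begin{theorem}\label{robinson}
There are two formalizations ${\mathcal H}^+(T)$ and ${\mathcal H}^-(T)$, both
equivalent to $\HC(T)$ in $\ID+\Omega_1$, with the following properties. No
consistent r.e.\ theory $T\supseteq\Q$ proves ${\mathcal H}^+(T)$, whereas
$\Q\vdash{\mathcal H}^-(\Q)$.
\end{theorem}
\begin{proof}
Let ${\mathcal H}^+(T)$ be $B\wedge\HC(T)$, and apply Theorem~\ref{main}(3).

For the other formalization, observe that $\ID+\Omega_1\vdash\HC(\Q)$. Interpret
the two Skolem symbols of $\Q$ by predecessor and truncated subtraction, and all
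other Skolem symbols by $0$. A term with $\ell$ symbols has value below $2^\ell$.
So the assignment given by truth on $\Lambda$ is computable in polynomial time,
and it is a $\Q$-evaluation. Let $A$ be the conjunction of the axioms of
$\ID+\Omega_1$ used in this argument, and let ${\mathcal H}^-(T)$ be
$A\to\HC(T)$.
\end{proof}

\section{Conclusions}

Above one fixed theorem of $\ID$, the Herbrand version of G\"odel's second
incompleteness theorem does not depend on the choice of axioms, either for $\HC$
or for $\HC^\circ$. For $\HC^*$, exceptions of Willard's kind disappear as soon
as any $x^{g(x)}$ is provably total. This answers the question of \cite{Sal12a}
for all consistent r.e.\ theories that prove $B$.

Theorem~\ref{robinson} shows that an answer for all extensions of $\Q$ must
depend on the formula chosen to express Herbrand consistency. We have not
examined particular codings below $B$. For results of that kind about ordinary
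consistency, see \cite{BS76,Vis26}.

\begin{question}
Can the hypothesis $T\vdash B$ in Theorem~\ref{main}(1) be weakened to open
induction, for the usual coding of syntax?
\end{question}

The depth $x+g(x)$ in Theorem~\ref{depth} is optimal for the class of $n$-regular
theories. We have not shown that it is optimal for the particular theory
$\ID+\Omega_n$ with its standard axioms.

\begin{question}
Is there a gauge $g$ for which $\ID+\Omega_n$ proves
$\forall x\in\LOG^{n+2}\,\HC^*(\ID+\Omega_n;x)$, when only Skolem symbols and
axioms with codes at most $g(x)$ are admitted?
\end{question}

\end{document}
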